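\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Qpos}{\mathbb{Q}_{\ge 0}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Runs}{\operatorname{Runs}}
\newcommand{\Init}{\mathrm{Init}}
\newcommand{\Neg}{\mathrm{Neg}}

\title{Short proofs for boundedness and zero isolation\\ of weighted automata over nonnegative rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Czerwi\'nski, Lefaucheux, Mazowiecki, Purser and Whiteland proved that boundedness of copyless linear cost-register automata over the nonnegative rationals can be decided in polynomial time. Their proof builds a finite monoid of abstracted matrices and runs an induction over Simon's factorisation forests. We replace both steps by one pigeonhole argument. It applies to all polynomially-ambiguous weighted automata, which confirms their conjecture about this class.

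We also give a short, independent proof of their theorem on zero isolation: the problem is decidable for three independent registers if Schanuel's conjecture holds, and undecidable for copyless cost-register automata.
\end{abstract}

\section{Introduction}

A weighted automaton over the nonnegative rationals maps a word to the total weight of its accepting runs. The same functions are computed by linear cost-register automata (linear CRA), which are deterministic and keep numbers in registers~\cite{ADDRY13}. Two basic questions about such a function are whether its values stay away from infinity (\emph{boundedness}) and whether they stay away from zero (\emph{zero isolation}). Neither is decidable in general~\cite{BT00,GO10,CLMPW22}.

Czerwi\'nski et al.~\cite{CLMPW22} found decidable cases. Their main theorem puts boundedness of \emph{copyless} linear CRA in polynomial time. They show that only two patterns cause unboundedness: a cycle of weight above $1$, and two cycles of weight $1$ joined by a run, all three over the same word. The hard part is to show that without these patterns a word has only polylogarithmically many runs of weight above $1/k$. To this end they reduce to automata with a single nondeterministic state. They then replace small matrix entries by a formal symbol, prove that this gives a finite monoid, analyse its idempotents, and count runs along a factorisation forest~\cite{Sim90}.

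\paragraph*{Contributions and techniques}
We count the runs directly. After a standard rescaling all transition weights are at most $1$. It then suffices to bound, by a polynomial in $k$, the number of runs that use at most $k$ transitions of weight below $1$. Consider the positions at which some such run changes its strongly connected component. The run that does so at the median position lets us keep a fraction $\Omega(1/k)$ of the positions, so that one more state has a cycle of weight $1$ between any two kept positions. This can happen only once per state, and the bound follows.

The argument needs no monoid, no factorisation forest and no determinism. It therefore covers all polynomially-ambiguous automata, as conjectured in~\cite{CLMPW22}. We know of no earlier proof of this conjecture.

For zero isolation we keep the geometric idea of~\cite{CLMPW22}: take logarithms, and look for a separator on the coordinate planes. Their route passes through min-plus automata, orthant vector addition systems, Dirichlet's approximation theorem and the logic of continuous Petri nets. We replace this chain by one direct estimate on register values.

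The closest other work concerns ambiguity. The second pattern is a weighted form of the criterion of Weber and Seidl for infinite ambiguity~\cite{WS91}. We borrow their decomposition of runs into components and their product test for the pattern. Similar criteria for weights in $\mathbb{N}$ appear in~\cite{MS77,JPB08,GLN26}, and our names for the patterns are adapted from~\cite{GLN26}. One could count our runs by adding a counter up to $k$ to the state and applying a bound on finite ambiguity. However, even the asymptotically tight bound of Kiefer et al.~\cite{KMRW26} is then exponential in $k$, which is too weak here. Our repeated passage to a large colour class is modelled on the usual proof of Ramsey's theorem. The two patterns and the final summation over runs come from~\cite{CLMPW22}.

\section{Preliminaries}\label{sec:prelim}

All constants in automata belong to $\Qpos$ and are written in binary. Logarithms have base $2$. For a word $w=w_1\cdots w_m$ and $0\le s\le t\le m$, let $w(s,t]=w_{s+1}\cdots w_t$.

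\subsection{Weighted automata}

A \emph{weighted automaton} (WA) $\A$ has a finite set of states $Q$, vectors $I,F\in\Qpos^Q$, and a matrix $M_a\in\Qpos^{Q\times Q}$ for each letter $a\in\Sigma$. A positive entry $M_a[p,q]$ is a \emph{transition} from $p$ to $q$ over $a$, with that entry as its weight. A \emph{run} over $w_1\cdots w_m$ is a sequence of states $\rho(0),\dots,\rho(m)$ with a transition from $\rho(t-1)$ to $\rho(t)$ over $w_t$ for each $t$. Its \emph{weight} $\wt(\rho)$ is the product of the weights of these transitions. It is a \emph{$q$-cycle} if $\rho(0)=\rho(m)=q$, and \emph{accepting} if $I[\rho(0)]$ and $F[\rho(m)]$ are positive. The output on $w$ is
\[
\A(w)=\sum_{\rho\text{ over }w} I[\rho(0)]\cdot\wt(\rho)\cdot F[\rho(m)].
\]

The automaton is \emph{trim} if every state lies on an accepting run. Deleting the other states takes polynomial time and preserves all accepting runs. It is \emph{polynomially-ambiguous} if the number of accepting runs over $w$ is bounded by a polynomial in $|w|$. A \emph{component} is a strongly connected component of the transition graph. We recall a standard observation.

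\begin{lemma}[\cite{WS91}]\label{lem:scc}
Let $p,q$ lie in one component of a trim polynomially-ambiguous WA. Then each word has at most one run from $p$ to $q$.
\end{lemma}
\begin{proof}
Two such runs, followed by a run back to $p$, give two different $p$-cycles over one word $u$. For suitable words $v,v'$ there are then at least $2^j$ accepting runs over $vu^jv'$, for every $j$.
\end{proof}

\subsection{Cost-register automata}

A \emph{CRA} is a deterministic finite automaton with a finite set $X$ of registers, which have initial values $I(x)$. Each transition simultaneously assigns to every register an expression built from registers, constants, $+$ and $\cdot$. If a word leads to state $q$ and valuation $\sigma$, the output is $\sum_x F(q,x)\sigma(x)$, for given coefficients $F(q,x)$.

A CRA is \emph{linear} if all updates have the form $x\leftarrow b_x+\sum_y c_{x,y}\,y$, with zero terms omitted. It is \emph{copyless} if on each transition every register occurs at most once in all the right-hand sides together. An \emph{Independent-CRA in dimension $d$} is a linear CRA with one state and $d$ registers in which the update of a register mentions no other register.

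The next translation is known~\cite{ACMP20}.

\begin{lemma}\label{lem:translate}
A copyless linear CRA can be converted in polynomial time into a polynomially-ambiguous WA with the same outputs.
\end{lemma}
\begin{proof}
The states are the pairs $(q,x)$, where $q$ is a state of the CRA and $x\in X\cup\{\star\}$. A transition of the CRA from $q$ to $q'$ yields the following transitions over the same letter, where those of weight $0$ are omitted:
\[
(q,\star)\xrightarrow{1}(q',\star),\qquad
(q,\star)\xrightarrow{b_x}(q',x),\qquad
(q,y)\xrightarrow{c_{x,y}}(q',x)\qquad(x,y\in X).
\]
With $q_0$ the initial state, the initial weights are $1$ at $(q_0,\star)$ and $I(x)$ at $(q_0,x)$. The final weights are $F(q,x)$ at $(q,x)$. All other initial and final weights are $0$.

Suppose $w_1\cdots w_m$ leads the CRA to $q$ and $\sigma$. By induction, the vector $I^{\mathsf T}M_{w_1}\cdots M_{w_m}$ has entry $1$ at $(q,\star)$, entry $\sigma(x)$ at $(q,x)$, and $0$ elsewhere. So the outputs agree. Since the CRA is copyless, a state $(q,y)$ with $y\in X$ has at most one successor per letter. An accepting run is thus determined by when it first visits a register and by which register that is. There are at most $(m+1)|X|$ choices.
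\end{proof}

\subsection{Decision problems}

Given an automaton $\A$, \emph{boundedness} asks whether $\sup_w\A(w)<\infty$, and \emph{zero isolation} asks whether $\inf_w\A(w)>0$.

\section{State of the art and results}\label{sec:results}

Our main goal is the following theorem.

\begin{theorem}[{\cite[Theorem 3.3]{CLMPW22}}]\label{thm:cra}
There is a polynomial-time algorithm that decides whether a copyless linear CRA over $\Qpos$ is bounded.
\end{theorem}

A \emph{heavy cycle} is a cycle of weight greater than $1$. A \emph{unit barbell} consists of states $p\ne q$ and three runs over one word: a $p$-cycle of weight $1$, a run from $p$ to $q$ of any weight, and a $q$-cycle of weight $1$. In~\cite{CLMPW22} these patterns are shown to characterise unboundedness for automata that are deterministic except at one state $p$, whose only incoming transitions are loops of weight $1$ on all letters. We prove the conjectured extension. By Lemma~\ref{lem:translate} it implies Theorem~\ref{thm:cra}.

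\begin{theorem}\label{thm:poly}
A trim polynomially-ambiguous WA over $\Qpos$ is bounded if and only if it has neither a heavy cycle nor a unit barbell. This condition can be tested in polynomial time.
\end{theorem}

We also reprove the companion result on zero isolation.

\begin{theorem}[{\cite[Theorem 3.4]{CLMPW22}}]\label{thm:zero}
If Schanuel's conjecture holds, then zero isolation is decidable for Independent-CRA in dimension $3$. Unconditionally, it is undecidable for copyless CRA.
\end{theorem}

The further results of~\cite{CLMPW22} on min-plus automata and orthant vector addition systems are not needed for these theorems, and we do not treat them.

\paragraph*{Organisation}
Section~\ref{sec:bounded} proves Theorem~\ref{thm:poly}, and hence Theorem~\ref{thm:cra}, with no appeal to outside results. Sections~\ref{sec:steps} and~\ref{sec:three} prove the decidable part of Theorem~\ref{thm:zero}, and Appendix~\ref{app:undec} proves the undecidable part.

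\section{Boundedness for polynomially-ambiguous automata}\label{sec:bounded}

Fix a trim polynomially-ambiguous WA $\A$ with $n\ge1$ states (with no states the output is always $0$). Call $\A$ \emph{normalised} if all its transition weights are at most $1$. We reach this form by the reweighting familiar from shortest-path algorithms~\cite{Joh77}.

\begin{lemma}\label{lem:normal}
In polynomial time one can either detect a heavy cycle, or make $\A$ normalised without changing its runs, its cycle weights or its outputs.
\end{lemma}
\begin{proof}
Let $h(q)\ge1$ be the largest weight of a run that ends in $q$ and has at most $n$ transitions. It is computed by $n$ rounds of dynamic programming, in which every number is a product of at most $n$ input weights.

Suppose $h(p)M_a[p,q]>h(q)$ for some transition. Then some run with $n+1$ transitions ends in $q$ and outweighs all shorter runs ending in $q$. It contains a nonempty cycle. Deleting this cycle lowers the weight, so the cycle is heavy.

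Otherwise replace $M_a[p,q]$ by $h(p)M_a[p,q]/h(q)\le1$. The weight of a run from $p$ to $q$ is multiplied by $h(p)/h(q)$, so cycles keep their weights. Replacing $I[q]$ by $I[q]/h(q)$ and $F[q]$ by $h(q)F[q]$ restores the outputs.
\end{proof}

In a normalised automaton, call a transition \emph{lossy} if its weight is below $1$. Let $\Runs_k(w)$ be the set of runs over $w$ that take a lossy transition at most $k$ times. The key fact is that this set has size polynomial in $k$, whatever $w$ is.

\begin{lemma}\label{lem:count}
If $\A$ is normalised and has no unit barbell, then for all $w$ and all $k\ge0$,
\[
|\Runs_k(w)|\le\pi(k),\qquad\text{where }\ \pi(k)=n^2\bigl(1+n^2(3n(k+1))^n\bigr)^{n-1}.
\]
\end{lemma}

We first derive the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Repeating a heavy cycle gives cycles of unbounded weight. A unit barbell over $u$ gives $j$ runs from $p$ to $q$ over $u^j$, one for each choice of the copy of $u$ on which to cross. These runs differ because $p\ne q$, and each has the weight of the crossing run. In both cases, as $\A$ is trim, a fixed prefix and suffix make the runs accepting. So $\A$ is unbounded.

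Suppose neither pattern occurs. By Lemma~\ref{lem:normal} we may assume that $\A$ is normalised. Let $\lambda<1$ be the largest weight of a lossy transition, or $1/2$ if there is none. A run with exactly $k$ lossy steps has weight at most $\lambda^k$. Hence, for every $w$,
\begin{equation}\label{eq:sum}
\A(w)\le \max_q I[q]\cdot\max_q F[q]\cdot\sum_{k\ge0}\pi(k)\lambda^k .
\end{equation}
The series converges because $\pi$ is a polynomial, so $\A$ is bounded.

The algorithm applies Lemma~\ref{lem:normal} and stops if it detects a heavy cycle. Otherwise $\A$ is now normalised. It then has no heavy cycle, and a cycle has weight $1$ exactly when it has no lossy transition. Consider the graph on $Q^3$ whose edges are triples of transitions over a common letter, the first and third of which are not lossy. A unit barbell exists if and only if $(p,q,q)$ is reachable from $(p,p,q)$ for some $p\ne q$. This is checked by graph search.
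\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Fix $w$ and $k$, and put $K=3n(k+1)$. A run $\rho$ \emph{switches} at position $t\ge1$ if $\rho(t-1)$ and $\rho(t)$ lie in different components. Let $T_0$ be the set of positions at which some run in $\Runs_k(w)$ switches. We show that $|T_0|\le K^n$.

Call a state $q$ \emph{idle} on a set $T$ of positions if, for all $s<t$ in $T$, there is a $q$-cycle of weight $1$ over $w(s,t]$. A state that is idle on $T$ is idle on every subset of $T$.

\begin{claim}\label{cl:idle}
Every $T\subseteq T_0$ with $|T|\ge2$ has a subset of size at least $|T|/K$ on which more states are idle than on $T$.
\end{claim}

\noindent\emph{Proof of claim.}
Let $L$ consist of the smallest $\lfloor|T|/2\rfloor$ elements of $T$, and let $R=T\setminus L$. Both have size at least $|T|/3$. Choose $\rho\in\Runs_k(w)$ that switches at $\min R$. Colour each position $t$ by the pair
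\[
\bigl(\rho(t),\ \text{the number of lossy steps among the first $t$ steps of $\rho$}\bigr).
\]
There are at most $n(k+1)$ colours. So there are monochromatic sets $L'\subseteq L$ and $R'\subseteq R$, each of size at least $|T|/K$. Let $p$ and $q$ be the states in their respective colours. Between two positions of the same colour, $\rho$ follows a cycle of weight $1$. Thus $p$ is idle on $L'$ and $q$ is idle on $R'$.

Take $s\in L'$ and $t\in R'$. Over $w(s,t]$ the run $\rho$ goes from $p$ to $q$. It switches on the way, because $s<\min R\le t$, and therefore $p\ne q$. If $p$ and $q$ were both idle on $T$, we would have a unit barbell over $w(s,t]$. So one of them is not idle on $T$, and accordingly $L'$ or $R'$ is the required subset.\hfill$\blacksquare$

\medskip
If $|T_0|>K^n$, we can apply the claim $n+1$ times in succession, since more than $K^{n-j}\ge1$ positions remain after $j\le n$ applications. This produces $n+1$ idle states, which is impossible. Hence $|T_0|\le K^n$.

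A run never returns to a component it has left, so it switches at most $n-1$ times. By Lemma~\ref{lem:scc}, a run over $w$ is determined by its first state, its last state, and the triples $(t,\rho(t-1),\rho(t))$ at its switches. For runs in $\Runs_k(w)$ there are at most $n^2K^n$ possible triples. This gives $|\Runs_k(w)|\le n^2(1+n^2K^n)^{n-1}$.
\end{proof}

\begin{remark}
The proof also bounds the supremum. The polynomial $\pi$ has degree $D=n(n-1)$, the number $\lambda$ has polynomially many bits, and $\sum_k(k+1)^D\lambda^k\le D!/(1-\lambda)^{D+1}$. By~\eqref{eq:sum}, a bounded polynomially-ambiguous WA of size $s$ has all its outputs below $2^{\mathrm{poly}(s)}$.
\end{remark}

\section{From Independent-CRA to reachability in $\R^d$}\label{sec:steps}

Fix an Independent-CRA with registers $1,\dots,d$, where the letter $a$ acts on register $i$ by $r\mapsto c_{a,i}r+b_{a,i}$. Let $\sigma_w(i)$ be the value of register $i$ after reading $w$. A register with output coefficient $0$ can be replaced by one that is constantly $0$ and has coefficient $1$. After this change, zero is not isolated exactly when, for every $\varepsilon>0$, some word makes all registers smaller than $\varepsilon$.

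We track logarithmic upper bounds on the registers. For $S\subseteq\{1,\dots,d\}$, let $\Sigma_S$ be the set of letters $a$ with $b_{a,i}=0$ for all $i\notin S$. Let $C_S$ be the set of $z\in\R^d$ for which there are reals $\tau_a\ge0$ with
\begin{equation}\label{eq:cone}
z_i\ge\sum_{a\in\Sigma_S}\tau_a\log c_{a,i}\qquad\text{for all }i.
\end{equation}
Here $\log0=-\infty$ and $0\cdot(-\infty)=0$. The set $C_S$ contains $\R^d_{\ge0}$, is closed under addition and positive scaling, and grows with $S$.

\begin{definition}
There is a \emph{step} $x\to y$ between points of $\R^d$ if, for some $S$, we have $y-x\in C_S$ and $x_i,y_i\ge0$ for all $i\in S$. Put
\[
\Init=\{x\in\R^d\mid x_i\ge0\text{ whenever }I(i)>0\},\qquad \Neg=\R^d_{<0}.
\]
Let $U$ be the set of points reachable from $\Init$ in zero or more steps.
\end{definition}

\begin{proposition}\label{prop:steps}
Zero is isolated if and only if $U\cap\Neg=\emptyset$.
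\end{proposition}
\begin{proof}
Call $x$ \emph{attainable} if there are words $v_1,v_2,\dots$ with $\sigma_{v_N}(i)\le2^{N^2x_i+O(N)}$ for all $i$. An attainable point in $\Neg$ shows that zero is not isolated. So for one direction it suffices to prove that all points of $U$ are attainable. For points of $\Init$, take every $v_N$ to be empty.

Let $x$ be attainable by words $v_N$, and let $x\to y$ be witnessed by $S$ and $(\tau_a)$. Put $z=y-x$. We interleave the letters finely, as is usual for continuous Petri nets~\cite{FH15}. Let $u$ be a word over $\Sigma_S$ with exactly $\lceil N\tau_a\rceil$ copies of each letter $a$. It has length $O(N)$ and acts on register $i$ by $r\mapsto\alpha r+\beta$, where
\[
\alpha\le2^{Nz_i+O(1)},\qquad \beta\le2^{O(N)},\qquad \beta=0\ \text{ if }i\notin S.
\]
After $v_Nu^N$ this register holds $\alpha^N\sigma_{v_N}(i)+\beta\sum_{j<N}\alpha^j$. The first term is at most $2^{N^2y_i+O(N)}$. The second vanishes for $i\notin S$. For $i\in S$ it is at most $2^{N^2\max(0,z_i)+O(N)}$, and $\max(0,z_i)\le y_i$ because $x_i,y_i\ge0$. Thus $y$ is attainable.

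Conversely, suppose zero is not isolated. Choose $\varepsilon>0$ such that $\varepsilon\le I(i)/2$ whenever $I(i)>0$, and $\varepsilon\max(1,c_{a,i})\le b_{a,i}/2$ whenever $b_{a,i}>0$. Take a word $w=w_1\cdots w_m$ that makes all registers smaller than $\varepsilon$. By continuity it still does so after every zero multiplier $c_{a,i}$ is raised to a sufficiently small number in $(0,1]$. Write $c'_{a,i}$ for the multipliers after this change, and put $P_{t,i}=\prod_{s=t+1}^m c'_{w_s,i}>0$. Unfolding the updates gives
\[
I(i)P_{0,i}+\sum_{t=1}^m b_{w_t,i}P_{t,i}<\varepsilon.
\]
Hence $P_{0,i}\le1/2$ if $I(i)>0$, and $P_{t-1,i},P_{t,i}\le1/2$ if $b_{w_t,i}>0$.

Define points $x^0,\dots,x^m$ by $x^t_i=-1-\log P_{t,i}$. Then $x^0\in\Init$ and $x^m=(-1,\dots,-1)\in\Neg$. Moreover $x^t_i-x^{t-1}_i=\log c'_{w_t,i}\ge\log c_{w_t,i}$. So $x^{t-1}\to x^t$ is a step, witnessed by $S=\{i\mid b_{w_t,i}>0\}$.
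\end{proof}

\section{Zero isolation in dimension three}\label{sec:three}

Let $d=3$, and let $W$ be the union of the three coordinate planes. The following notion is adapted from~\cite{CLMPW22}.

\begin{definition}
A set $V\subseteq W$ is a \emph{separator} if no step leads from $\Init\cup V$ to $\Neg\cup(W\setminus V)$.
\end{definition}

\begin{lemma}\label{lem:sep}
If $U\cap\Neg=\emptyset$, then $U\cap W$ is a separator. Otherwise there is no separator.
\end{lemma}
\begin{proof}
The first statement holds because $U$ contains $\Init$ and is closed under steps.

For the second, consider a sequence $x^0\to\dots\to x^m$ from $\Init$ to $\Neg$. We can take $m\ge1$, as $x\to x$ for every $x$. A step can be split at any point of its segment. By splitting wherever a coordinate changes sign, we arrange that any two consecutive points share a closed orthant. Take a shortest sequence with all these properties.

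Suppose $x^j\notin W$ for some $0<j<m$. Then $x^j$ lies in only one closed orthant, which must also contain $x^{j-1}$ and $x^{j+1}$. Both steps at $x^j$ are witnessed by subsets of $S=\{i\mid x^j_i>0\}$. So $x^{j+1}-x^{j-1}\in C_S$, and $x^{j-1}\to x^{j+1}$ is a step inside that orthant. This contradicts minimality.

Thus $x^1,\dots,x^{m-1}\in W$. A separator would contain all these points, by induction, and the last step would violate its definition.
\end{proof}

\begin{lemma}\label{lem:shape}
The intersection of $U$ with a coordinate plane, viewed as a subset of $\R^2$, has the form
\[
\{x\mid\langle u,x\rangle>r\lVert x\rVert_2\}\ \cup\ \R_{\ge0}\,v\ \cup\ \R_{\ge0}\,v'
\qquad\text{for some }u,v,v'\in\R^2,\ r\in\R.
\]
\end{lemma}
\begin{proof}
The set $U$ contains $0$. It is closed under positive scaling, because $\Init$ and the step relation are. It is upward closed, because $\R^d_{\ge0}\subseteq C_\emptyset$. The intersection $Z$ inherits these three properties.

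If $(-1,-1)\in Z$, then $Z$ is the whole plane. Otherwise, for every nonzero $x\in Z$, the half-line $x+\R_{\ge0}(1,1)$ stays in $Z\setminus\{0\}$, and the direction of its points tends to that of $(1,1)\in Z$. In either case $Z$ meets the unit circle in a connected set. Such a set is the whole circle, or an open arc together with at most two points. The cone over it has the stated form.
\end{proof}

\begin{proof}[Proof of the decidable part of Theorem~\ref{thm:zero}]
Choosing $u,v,v',r$ for each of the three planes describes a subset of $W$ by $21$ real parameters. By Proposition~\ref{prop:steps} and Lemmas~\ref{lem:sep} and~\ref{lem:shape}, zero is isolated if and only if some choice of parameters describes a separator.

This is a first-order sentence over $(\R,+,\cdot,<,\exp)$, computable from the automaton. Indeed, the numbers $\log c_{a,i}$ with $c_{a,i}>0$ are definable. The $i$-th condition in~\eqref{eq:cone} says that either some $a\in\Sigma_S$ has $c_{a,i}=0$ and $\tau_a>0$, or the inequality holds with the sum restricted to letters with $c_{a,i}>0$. So the step relation is definable. Macintyre and Wilkie~\cite{MW96} proved that the first-order theory of this structure is decidable if Schanuel's conjecture holds.
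\end{proof}

\appendix
\section{Undecidability of zero isolation for copyless CRA}\label{app:undec}

We combine a classical numerical encoding of Post's correspondence problem~\cite{BMT77,GO10} with the device of multiplying the values of successive blocks, as in~\cite{CLMPW22}. Given morphisms $g,h\colon\Gamma^*\to\{1,2\}^*$, it is undecidable whether $g(w)=h(w)$ for some nonempty $w$~\cite{Post46}. Let $\ell\ge1$ bound the lengths of the images of letters, and put $\delta=9^{-\ell}/2$.

For $v=v_1\cdots v_m\in\{1,2\}^*$, let $[v]$ be the ternary number $0.v_m\cdots v_1$. This map is injective, and
\[
[vv']=3^{-|v'|}[v]+[v'],\qquad
1-[vv']=3^{-|v'|}(1-[v])+\bigl(1-3^{-|v'|}-[v']\bigr).
\]
The last bracket is nonnegative. So, while $w$ is read, each of the numbers
\[
x=[g(w)],\qquad \bar x=1-x,\qquad y=[h(w)],\qquad \bar y=1-y
\]
can be kept in a register whose linear update mentions no other register. The same holds for $z=1-\delta^{|w|}$, using $z\leftarrow\delta z+(1-\delta)$. We also keep second copies $x',\bar x',y',\bar y'$ of the first four. Then
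\[
f(w)=\tfrac12\,z\,\bigl((x+\bar y)(x'+\bar y')+(\bar x+y)(\bar x'+y')\bigr)
=(1-\delta^{|w|})\bigl(1+(x-y)^2\bigr)
\]
is given by an expression that uses each register once.

Let $w$ be nonempty and put $\eta=\delta^{|w|}\le1/2$. If $g(w)=h(w)$, then $f(w)<1$. Otherwise $x-y$ is a nonzero integer multiple of $3^{-\ell|w|}$. Hence $(x-y)^2\ge2\eta$, and $f(w)\ge(1-\eta)(1+2\eta)\ge1$.

Add a letter $\#$ and an output register $r$ with initial value $1$. Two states record whether the current block of letters from $\Gamma$ is empty. After a nonempty block $w$, the letter $\#$ sets $r\leftarrow r\cdot f(w)$ and resets the other registers to their initial values. After an empty block it changes nothing. This CRA is copyless.

If $w$ is a solution, then the output on $(w\#)^j$ is $f(w)^j$, which tends to $0$. If there is no solution, then every output is at least $1$. So zero is isolated exactly when there is no solution, which completes the proof of Theorem~\ref{thm:zero}.\qed

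\end{document}
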